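\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\title{Sums of integral squares in real abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the real abelian number fields in which twice every totally positive integer is a sum of integral squares. There are exactly seven of them, as predicted by a conjecture of Kala and Yatsyna. It follows that exactly six real abelian fields satisfy the local-global principle for sums of integral squares. We also show that no further examples occur among Galois fields that have odd discriminant or contain $\sqrt2$.
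\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

Lagrange's four square theorem almost never survives the passage from $\Z$ to the ring of integers $\co_K$ of a totally real number field $K$. Maa\ss\ \cite{Ma} showed that three squares represent all totally positive integers of $\Q(\sqrt5)$, but Siegel \cite{Si1} proved in 1945 that in every totally real field other than $\Q$ and $\Q(\sqrt5)$, some totally positive integer is not a sum of any number of integral squares.

Part of this failure is local: a sum of squares is congruent to a square modulo $2\co_K$, which is a genuine restriction when $2$ ramifies. It is also the only obstruction at the finite places. A totally positive integer that is a square modulo $2\co_K$, and yet is not a sum of squares, is called \emph{exceptional}. Thus $K$ has no exceptional elements precisely when sums of integral squares satisfy the local-global principle over $K$. The problem of finding all such fields goes back at least to Scharlau \cite{Sc1,Sc2}, who showed that there are six of them in degrees at most $4$.

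Multiples of $2$ always satisfy the congruence condition, and so each field without exceptional elements has the property
\begin{equation}\label{S}\tag{S}
2\alpha\text{ is a sum of squares in $\co_K$ for every totally positive }\alpha\in\co_K.
\end{equation}
This weaker property has turned out to be important in its own right. It was the main tool in the solution of the lifting problem for universal forms in degrees at most $5$ \cite{KY3}, and Kala, Kramer, and Kr\'asensk\'y \cite{KKK} connected it with Kitaoka's conjecture on universal ternary forms, which was recently proved in \cite{KKOY}.

Kala and Yatsyna showed that only finitely many fields of each degree satisfy \eqref{S} \cite{KY2}. By an extensive computation they then proved \cite[Theorem 1.1]{KY3} that in degrees at most $5$ there are exactly eight, namely the seven fields in Theorem \ref{Thm:1} below and the non-Galois cubic field of discriminant $148$. They tentatively conjectured that this list is complete in all degrees. Building on \cite{Sc1}, they confirmed this for the fields $\Q(\zeta_q+\zeta_q^{-1})$ when $q$ is a prime or a power of $2$, leaving open the other real cyclotomic fields, starting with $q=21,27,28$.

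Our main result is that the conjecture holds for all abelian fields.

\begin{theorem}\label{Thm:1}
A real abelian number field satisfies \eqref{S} if and only if it is one of
\[
\Q,\quad \Q(\sqrt2),\quad \Q(\sqrt3),\quad \Q(\sqrt5),\quad \Q(\zeta_7+\zeta_7^{-1}),\quad \Q(\sqrt2,\sqrt5),\quad \Q(\zeta_{20}+\zeta_{20}^{-1}).
\]
\end{theorem}

In particular, for $q\geq5$ with $q\not\equiv2\pmod4$, the field $\Q(\zeta_q+\zeta_q^{-1})$ satisfies \eqref{S} exactly when $q=5,7,8,12,20$. The theorem also solves Scharlau's problem for abelian fields.

\begin{theorem}\label{Thm:2}
A real abelian number field has no exceptional elements if and only if it is one of
\[
\Q,\quad \Q(\sqrt2),\quad \Q(\sqrt3),\quad \Q(\sqrt5),\quad \Q(\sqrt2,\sqrt5),\quad \Q(\zeta_{20}+\zeta_{20}^{-1}).
\]
\end{theorem}

One step of the proof works without any assumption on the Galois group, and this takes the classification beyond abelian fields.

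\begin{theorem}\label{Thm:3}
Let $K$ be a totally real number field that satisfies \eqref{S}. If $K$ has odd discriminant, then $2\co_K$ is a prime ideal, and if $\sqrt2\in K$, then $\sqrt2\co_K$ is a prime ideal. If in either case $K/\Q$ is Galois, then $K$ is one of the fields of Theorem \ref{Thm:1}.
\end{theorem}

The ``if'' parts of Theorems \ref{Thm:1} and \ref{Thm:2} are known \cite{Sc2,KY1,KY3}. Our proof of the converse needs no computer calculations and does not use the classification in small degrees.

We use three main tools. The first one is a gap in the norms: in Section \ref{s:3} we show that under \eqref{S}, elements of small norm have to be very special. As in \cite{KY1}, this becomes a strong condition once we know that there are units of (almost) all signatures.

The second tool is the tensor product structure of trace forms. Property \eqref{S} forces the existence of a short vector of the trace form outside of any proper subfield. On the other hand, the trace form of a cyclotomic field is a tensor product over the ramified primes, and on the relevant sublattices the minimum is multiplicative (Section \ref{s:4}). Comparing these two facts in Section \ref{s:5} leaves only a few fields of odd conductor.

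Finally, when the conductor is even, $\co_K$ is the direct sum of the two eigenlattices of an involution. In Section \ref{s:6} we determine the $(-1)$-eigenlattice completely, and deduce that \eqref{S} descends to a subfield of odd conductor.

The last two tools depend on cyclotomic structure, and we do not prove the conjecture of Kala and Yatsyna for arbitrary totally real fields.

\section{Preliminaries}\label{s:2}

Let $K$ be a totally real number field of degree $d$. For $\alpha,\beta\in K$ we write $\alpha\succ\beta$ if $\alpha-\beta$ is totally positive, and $\alpha\succeq\beta$ if equality is also allowed. The set of totally positive integers is $\co_K^+$. It will be convenient to normalize the norm and trace as
\[
\n(x)=|\Nm_{K/\Q}(x)|^{1/d},\qquad \tr(x)=\tfrac1d\Tr_{K/\Q}(x),
\]
so that they do not depend on the number field containing $x$. The \emph{house} $\h(x)$ is the largest absolute value of a conjugate of $x$. Only finitely many elements of $\co_K$ have house below a given bound, and $\h(x)\notin\Z$ if $x\in K\setminus\Q$. We put
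\[
\omega=\tfrac{1+\sqrt5}2,\qquad \vartheta=\zeta_7+\zeta_7^{-1}.
\]
The minimal polynomial of $\vartheta$ is $P(X)=X^3+X^2-2X-1$, and $\tr(\omega^2)=3/2$, $\tr(\vartheta^2)=5/3$.

\begin{lemma}\label{l:basic}
Let $\alpha,\alpha_1,\dots,\alpha_k\in\co_K^+$.

a) We have $\n(\alpha_1+\dots+\alpha_k)\geq\n(\alpha_1)+\dots+\n(\alpha_k)$, with equality only if all the quotients $\alpha_i/\alpha_j$ are rational.

b) We have $\tr(\alpha)\geq\n(\alpha)\geq1$. If $\tr(\alpha)\leq3/2$, then $\alpha\in\{1,\omega^2,\omega^{-2}\}$.

c) If $\alpha\prec3$, then $\alpha\in\{1,2,\omega^2,\omega^{-2}\}$.
\end{lemma}

\begin{proof}
Part a) is H\"older's inequality (cf. \cite[Lemma 2.1]{KY1}). Part b) consists of the inequality between arithmetic and geometric means and of Siegel's theorem \cite[Theorem III]{Si2}. For c), apply b) to whichever of $\alpha$, $3-\alpha$ has the smaller trace.
\end{proof}

For an element $x$ of a cyclotomic field we put $\M(x)=\tr(x\overline x)$. Then $\M(x)\geq1$ for every non-zero cyclotomic integer $x$. We will need two classical results on small algebraic integers.

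\begin{theorem}\label{t:small}
a) (Kronecker) A totally real algebraic integer of house at most $2$ has the form $\zeta+\zeta^{-1}$ for a root of unity $\zeta$.

b) \cite[Lemma 3]{Ca} If a cyclotomic integer $x$ is not a sum of at most two roots of unity, then $\M(x)\geq2$.
\end{theorem}

Recall also that the signatures of units form a subgroup of $\{\pm1\}^d$ whose index equals the number of totally positive units modulo squares of units. This is because $\co_K^\times/\co_K^{\times2}$ has order $2^d$.

\section{Elements of small norm}\label{s:3}

In this section $K$ is any totally real field that satisfies \eqref{S}. We start with units, for which the argument is the same as in \cite[Lemma 3.1]{KY3}.

\begin{lemma}\label{l:units}
If $\varepsilon$ is a totally positive unit, then $\varepsilon$ or $2\varepsilon$ is a square. Hence the group of signatures of units has index at most $2$. If $2$ is unramified or $\sqrt2\in K$, then there are units of all signatures.
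\end{lemma}

\begin{proof}
As $\n(2\varepsilon)=2$, Lemma \ref{l:basic}a) shows that a representation of $2\varepsilon$ consists either of one non-zero square or of two equal ones. This proves the first claim, and shows that the product of two non-square totally positive units is a square. If $2$ is unramified, then $2\varepsilon$ is never a square, and if $\sqrt2\in K$, then $2\varepsilon$ is a square only when $\varepsilon$ is.
\end{proof}

\begin{prop}\label{p:gap}
Let $\alpha\in\co_K^+$.

a) If neither $\alpha$ nor $2\alpha$ is a square, then $\n(\alpha)\geq\sqrt2$, and equality implies that $\sqrt2\in K$.

b) If $2\alpha$ is not a sum of at most two squares in $\co_K$, then $\n(\alpha)^6\geq1024/27$.

c) If $2$ is unramified in $K$ and $\alpha$ is not a square, then $\n(\alpha)^3\geq7$.
\end{prop}

\begin{proof}
Write $2\alpha=z_1^2+\dots+z_k^2$ with non-zero $z_i\in\co_K$. By Lemma \ref{l:basic}a) we have $\n(\alpha)\geq k/2$.

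a) We can assume that $k=2$. Then $\alpha^2=(z_1z_2)^2+(\alpha-z_2^2)^2$, where both summands are non-zero, and so $\n(\alpha)^2\geq2$. In the case of equality, the two summands are units with rational quotient. Hence they are equal, $\alpha^2=2(z_1z_2)^2$, and $\sqrt2\in K$.

b) We can assume that $k=3$. Let us first show that for positive real numbers with $x_1+x_2+x_3=2$ we have
\begin{equation}\label{e:three}
\prod_{i=1}^3x_i|1-x_i|\leq\frac{27}{1024}.
\end{equation}
If all $x_i\leq1$, then the product is at most $1/64$. Otherwise, say $x_3>1$ and put $u=(x_1+x_2)/2<1/2$. The function $\log(x(1-x))$ is concave on $(0,1)$, and so the product is at most
\[
u^2(1-u)^2\cdot(2-2u)(1-2u)=2u^2(1-u)^3(1-2u).
\]
The logarithm of this expression is concave on $(0,1/2)$ and its derivative vanishes at $u=1/4$, where the expression equals $27/1024$.

As $\alpha$ is not a square, $\prod_iz_i^2(\alpha-z_i^2)$ is a non-zero algebraic integer. Applying \eqref{e:three} to the conjugates of $z_i^2/\alpha$, we get $1\leq\frac{27}{1024}\n(\alpha)^6$.

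c) We have $(z_1\pm\dots\pm z_k)^2\in2\co_K$. Since $2$ is unramified, it follows that
\begin{equation}\label{e:half}
s=\tfrac12(z_1\pm z_2\pm\dots\pm z_k)\in\co_K\quad\text{for every choice of signs.}
\end{equation}
If $k=1$, then $\alpha=2s^2$. If $k=2$, then $\alpha$ is the sum of the squares of the two elements $s$, and neither of them vanishes. In these cases, and also when $k\geq4$, we have $\n(\alpha)\geq2$.

If $k=3$, then $2\alpha$ is the sum of the squares of the four elements $s$. Thus $\n(\alpha)\geq2$ unless one of them is zero, in which case $\alpha=a^2+ab+b^2$ with $a,b\in\co_K$ and $ab(a+b)\neq0$. Now
\[
4\alpha^3=27\bigl(ab(a+b)\bigr)^2+\bigl((a-b)(2a+b)(a+2b)\bigr)^2.
\]
If the last term vanishes, then $\alpha$ is $3a^2$ or $3b^2$, and $\n(\alpha)\geq3$. Otherwise $4\n(\alpha)^3\geq27+1$.
\end{proof}

We can now argue with a non-unit of the smallest norm, as in \cite[Section 4]{KY1}.

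\begin{cor}\label{c:gap}
If $2$ is unramified in $K$, then $\n(x)\geq7^{1/3}$ for every non-zero non-unit $x\in\co_K$.
\end{cor}

\begin{proof}
Take such an $x$ with $\n(x)$ minimal. By Lemma \ref{l:units} we can assume that $x\succ0$. By minimality $x$ is not a square, and so Proposition \ref{p:gap}c) applies.
\end{proof}

The next proof uses the idea of minimizing the norm on a union of residue classes, which we take from \cite[Section 3]{KKOY}. There it produces indecomposable elements; we combine it with an average over signs.

\begin{prop}\label{p:inert}
Assume that $2$ is unramified in $K$ and put $\mu=2$, or that $\sqrt2\in K$ and put $\mu=\sqrt2$. Then $\mu\co_K$ is a prime ideal.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the set of elements of $\co_K$ that are neither zero nor invertible modulo $\mu$, and assume for contradiction that $\mathcal A\neq\emptyset$. This set consists of non-zero non-units, and it is stable under multiplication by units and under translation by $\mu\co_K$. Take $\alpha\in\mathcal A$ with $\n(\alpha)$ minimal; by Lemma \ref{l:units} we can assume that $\alpha\succ0$.

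If $\alpha=x^2$, then $x\in\mathcal A$ has smaller norm, so $\alpha$ is not a square. Neither is $2\alpha$: this is clear if $\mu=\sqrt2$, and for $\mu=2$ it would imply that $\alpha\in2\co_K$. Hence $2\alpha=z_1^2+\dots+z_k^2$ with $k\geq2$ and all $z_i\neq0$.

Each of the $2^{k-1}$ sums $S=z_1\pm z_2\pm\dots\pm z_k$ satisfies $S^2\in2\co_K$, and so $S\in\mu\co_K$. Therefore
\[
w=\alpha-z_1S\in\mathcal A\quad\text{and}\quad\n(w)\geq\n(\alpha).
\]
The averages of $S$ and $S^2$ over all choices of signs are $z_1$ and $2\alpha$. Thus the average of $w^2$ is
\[
\alpha^2-2\alpha z_1^2+2\alpha z_1^2=\alpha^2.
\]
So we have equality in Lemma \ref{l:basic}a) for the sum of the elements $w^2$, and $\n(w)=\n(\alpha)$ for all of them. It follows that always $w=\pm\alpha$, i.e., $z_1S\in\{0,2\alpha\}$.

But $S$ takes at least $k$ distinct values, as $z_2,\dots,z_k$ are non-zero real numbers. Hence $k=2$ and one of $z_1\pm z_2$ vanishes. Then $\alpha=z_1^2$, which is a contradiction.
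\end{proof}

\section{Short vectors of trace forms}\label{s:4}

Let us first show that \eqref{S} produces short vectors outside of every proper subfield. The choice of $\alpha$ in the proof comes from \cite[Theorem 3.2]{KY3}.

\begin{prop}\label{p:short}
Assume that $K$ satisfies \eqref{S} and that $2$ is unramified in $K$. For every subfield $F\subsetneq K$ there is $\theta\in\co_K\setminus F$ with $\tr(\theta^2)\leq4$.
\end{prop}

\begin{proof}
Let $x\in\co_K\setminus F$ have the smallest possible house $h$, and choose its sign so that $\tr(x)\leq0$. Put $m=\lceil h\rceil\geq2$ and $\alpha=m+x\succ0$. Then $\tr(\alpha)\leq m$ and $\h(\alpha)\leq m+h$.

Write $2\alpha=z_1^2+\dots+z_k^2$ with $z_i\neq0$, and let $z_1,\dots,z_j$ be those $z_i$ that do not lie in $F$; clearly $j\geq1$. We have $h^2\leq\h(z_1)^2\leq2(m+h)$. Since $h>m-1$, this gives $m^2-6m+3<0$, and so $m\leq5$.

If $j=1$, then none of the integers $s$ from \eqref{e:half} lies in $F$. The average of their squares is $\alpha/2$, and so one of them has $\tr(s^2)\leq5/2$.

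If $j\geq2$, then $\tr(z_i^2)\leq2m/j$ for some $i\leq j$, and we are done unless $j=2$, $m=5$, and $\tr(z_1^2),\tr(z_2^2)>4$. In this case $k\leq3$, because $\tr(2\alpha)\leq10$. Some $s$ from \eqref{e:half} does not lie in $F$, as two of them differ by $z_2$. By the Cauchy--Schwarz inequality $s^2\preceq\frac34\cdot2\alpha$, and so $h^2\leq\frac32(5+h)$. This contradicts $h>4$.
\end{proof}

Now we turn to lower bounds. Let $K$ be a real abelian field of odd conductor $N$. Then $\Gal(\Q(\zeta_N)/\Q)=\prod_{p\mid N}\Gamma_p$, where $\Gamma_p=(\Z/p^{v_p(N)}\Z)^\times$. Let $H_p$ be the subgroup of $\Gamma_p$ that acts trivially on $K$. Then $I_p=\Gamma_p/H_p$ is the inertia group of $p$ in $\Gal(K/\Q)$, and its order is the ramification index $e_p>1$. The groups $I_p$ generate $\Gal(K/\Q)$. For a prime $p$ that divides $N$ exactly once we put
\[
L_p=\Bigl\{c\in\Z[\zeta_N]:\ c\text{ is fixed by }H_p\text{ and }\sum_{g\in\Gamma_p}g(c)=0\Bigr\}.
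\]

With respect to the form $\M$, the lattice $L_p$ is the tensor product of $\Z[\zeta_{N/p}]$ with the root lattice $A_{e_p-1}$ scaled by $p/e_p$. The next lemma thus reflects the fact that $A_n$ is of $E$-type in the sense of Kitaoka \cite[Chapter 7]{Ki}; such lattices were applied to twisted trace forms in \cite{KY1}. We give a direct proof in the manner of Cassels \cite{Ca}.

\begin{lemma}\label{l:tensor}
Let $p_1,\dots,p_r$ be distinct primes that divide $N$ exactly once. Every non-zero $c\in L_{p_1}\cap\dots\cap L_{p_r}$ satisfies
\[
\M(c)\geq\prod_{i=1}^r\frac{2p_i}{e_{p_i}}.
\]
\end{lemma}

\begin{proof}
We use induction on $r$, where for $r=0$ the claim is that $\M(c)\geq1$ for non-zero $c\in\Z[\zeta_N]$. Let $p=p_r$, $e=e_p$, and let $\eta_1,\dots,\eta_e$ be the Gaussian periods, i.e., the sums of $\zeta_p^a$ over the cosets of $H_p$. They satisfy
\[
\tr(\eta_i\overline{\eta_j})=\frac1e\left(p\,\delta_{ij}-\frac{p-1}e\right).
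\]
The elements $\zeta_p,\dots,\zeta_p^{p-1}$ form a basis of $\Z[\zeta_N]$ over $\Z[\zeta_{N/p}]$. Thus the condition $c\in L_p$ means that $c=\sum_j\gamma_j\eta_j$ with unique $\gamma_j\in\Z[\zeta_{N/p}]$ such that $\sum_j\gamma_j=0$. Consequently
\[
\M(c)=\frac pe\sum_{j=1}^e\M(\gamma_j).
\]
At least two of the $\gamma_j$ are non-zero. They lie in $L_{p_i}$ for all $i<r$, because $\Gamma_{p_i}$ fixes the periods $\eta_j$. Hence the induction hypothesis applies to them.
\end{proof}

\section{Fields of odd conductor}\label{s:5}

\begin{theorem}\label{t:odd}
If a real abelian field $K$ of odd conductor satisfies \eqref{S}, then $K=\Q$, $\Q(\sqrt5)$, or $\Q(\vartheta)$.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{s:4}. By Proposition \ref{p:inert} the prime $2$ is inert in $K$, and so $G=\Gal(K/\Q)$ is cyclic. In particular, for a prime $\ell\mid d$ there is a unique subgroup of order $\ell$, and it is contained in $I_p$ whenever $\ell\mid e_p$.

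By Lemma \ref{l:units} there is a unit of norm $-1$. Thus $-1$ is a local norm at each $p\mid N$, which by local class field theory means that $-1\in H_p$. Hence
\begin{equation}\label{e:even}
p\equiv1\pmod{2e_p}\quad\text{and}\quad\frac{2p}{e_p}>4\qquad\text{whenever $p$ divides $N$ exactly once.}
\end{equation}

\emph{Step 1: $N$ is squarefree.} Otherwise let $p$ be the largest prime with $p^2\mid N$. The field $F=K\cap\Q(\zeta_{N/p})$ has index $p$ in $K$. Let $\theta\in\co_K\setminus F$ be as in Proposition \ref{p:short}.

Assume that $p\mid e_q$ for a prime $q\neq p$. Then $q\equiv1\pmod p$, and so $q$ divides $N$ exactly once by the choice of $p$. If $\zeta$ is a root of unity of order $p^{v_p(N)}$, then
\[
\Z[\zeta_N]=\bigoplus_{i=0}^{p-1}\zeta^i\,\Z[\zeta_{N/p}].
\]
The summands are orthogonal for $\M$ and stable under $\Gamma_q$. Write accordingly $\theta=\theta_0+\dots+\theta_{p-1}$, where $\theta_0=\frac1p\Tr_{K/F}(\theta)$. The element $\theta-\theta_0\in K$ has trace zero over $F$ and $\Gal(K/F)\subset I_q$. So $\theta-\theta_0\in L_q$, and hence $\theta_i\in L_q$ for all $i\geq1$. One of these $\theta_i$ is non-zero, and then so is $\theta_{p-i}=\overline{\theta_i}$. Lemma \ref{l:tensor} and \eqref{e:even} now give $\tr(\theta^2)>8$, which is a contradiction.

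Thus the subfield of $K$ of degree $p$ is ramified only at $p$, and so it lies in $\Q(\zeta_{p^2})$. The norm of $1-\zeta_{p^2}$ to this subfield is an element $x$ with $\n(x)=p^{1/p}\leq3^{1/3}$. This contradicts Corollary \ref{c:gap}.

\medskip

\emph{Step 2: The indices $e_p$ are pairwise coprime, and}
\begin{equation}\label{e:upper}
p\leq\frac{4\ell}{\ell-1}\,e_p\qquad\text{\emph{for every prime }}\ell\mid e_p.
\end{equation}
Let $\sigma\in G$ have prime order $\ell$, let $F$ be its fixed field, and let $\theta\in\co_K\setminus F$ be as in Proposition \ref{p:short}. Then
\[
\sum_{j=1}^{\ell-1}\tr\bigl((\theta-\sigma^j\theta)^2\bigr)=2\ell\,\tr(\theta^2)-\frac2\ell\,\tr\bigl(\Tr_{K/F}(\theta)^2\bigr)\leq8\ell.
\]
So one of the non-zero elements $c=\theta-\sigma^j\theta$ has $\M(c)\leq8\ell/(\ell-1)\leq16$. It has trace zero over $F$, and hence it lies in $L_p$ for every $p$ with $\ell\mid e_p$. By Lemma \ref{l:tensor} and \eqref{e:even} there is only one such $p$, and it satisfies $2p/e_p\leq8\ell/(\ell-1)$.

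\medskip

\emph{Step 3: Conclusion.} Let $K_p$ be the subfield of $\Q(\zeta_p)$ of degree $e_p$. The field $K$ is contained in the compositum of the fields $K_p$, and by Step 2 it has degree $\prod_pe_p$. Thus $K$ is equal to this compositum.

The norm of $1-\zeta_p$ to $K_p$ is an element $x$ with $\n(x)=p^{1/e_p}$. Corollary \ref{c:gap} and \eqref{e:upper} therefore give $7^{e_p/3}\leq p\leq8e_p$, whence $e_p\leq5$. For $e_p=5$, inequality \eqref{e:upper} would give $p\leq25<7^{5/3}$. For $e_p\leq4$, conditions \eqref{e:even} and \eqref{e:upper} leave only
\[
(p,e_p)=(5,2),\ (13,2),\ (7,3),\ (13,3),\ (17,4).
\]
By Corollary \ref{c:gap}, $K$ contains none of the fields in the following table. In the third row $\eta$ is a root of $X^3+X^2-4X+1$, which generates the cubic field of conductor $13$. In the last row we use that $P(\omega^2)=4+9\omega$ has norm $-29$.
\[
\renewcommand{\arraystretch}{1.25}
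\begin{array}{|l|c|c|}
\hline
\text{Field}&x&\n(x)\\
\hline\hline
\Q(\sqrt{13})&(1+\sqrt{13})/2&3^{1/2}\\
\Q(\sqrt{17})&(3+\sqrt{17})/2&2^{1/2}\\
\Q(\eta)&\eta+1&5^{1/3}\\
\Q(\sqrt5,\vartheta)&\omega^2-\vartheta&29^{1/6}\\
\hline
\end{array}
\]
Hence only the pairs $(5,2)$ and $(7,3)$ can occur, and they cannot occur together.
\end{proof}

\section{Fields of even conductor}\label{s:6}

Until the end of Proposition \ref{p:four}, let $K$ be a real abelian field that satisfies \eqref{S} and has even conductor $N=2^rN'$, where $r\geq2$ and $N'$ is odd. Put $\xi=\zeta_{2^r}$ and $R=\Z[\zeta_{N/2}]$, so that $\Z[\zeta_N]=R\oplus\xi R$. Let $\sigma$ be the automorphism that fixes $R$ and sends $\xi$ to $-\xi$. As $N$ is the conductor, $\sigma$ acts non-trivially on $K$; we denote its fixed field in $K$ by $F$. For $z\in\co_K$ both of the elements $(z\pm\sigma z)/2$ are integral, and so
\[
\co_K=\co_F\oplus\co^-,\qquad\text{where }\co^-=\{\beta\in\co_K:\sigma\beta=-\beta\}\subset\xi R.
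\]
Our goal is to determine the non-zero $\co_F$-module $\co^-$. We will do this using the following lemma.

\begin{lemma}\label{l:descent}
Let $\mathcal N\subsetneq\co^-$ be an $\co_F$-submodule, let $h$ be the smallest house of an element of $\co^-\setminus\mathcal N$, and put $m=\lceil h\rceil$. Then $m\leq3$, and there are $a_i\in\co_F$ and $\beta_i\in\co^-$ such that
\begin{equation}\label{e:AC}
2m=A+C,\qquad A=\sum_ia_i^2\neq0,\qquad C=\sum_i\beta_i^2,\qquad\beta_1\notin\mathcal N.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta\in\co^-\setminus\mathcal N$ have house $h$. Then $m+\beta\succ0$, and so $2(m+\beta)=\sum_i(a_i+\beta_i)^2$ with $a_i\in\co_F$, $\beta_i\in\co^-$. Comparing the components, we obtain $2m=A+C$ and $\beta=\sum_ia_i\beta_i$. Thus $A\neq0$ and, after renumbering, $\beta_1\notin\mathcal N$. Finally, $(m-1)^2<h^2\leq\h(\beta_1)^2<2m$ implies that $m\leq3$.
\end{proof}

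\begin{prop}\label{p:eight}
If $r\geq3$, then $K=\Q(\sqrt2)$ or $\Q(\sqrt2,\sqrt5)$.
\end{prop}

\begin{proof}
Put $\mathcal N=\sqrt2\co_F$ if $\sqrt2\in\co^-$, and $\mathcal N=0$ otherwise. Assume that $\mathcal N\neq\co^-$ and apply Lemma \ref{l:descent}.

We have $R=R_0\oplus\xi^2R_0$ with $R_0=\Z[\zeta_{N/4}]$, and the square of every element of $R$ lies in $R_0+2R$. Thus $A\in R_0+2R$ and $C\in\xi^2R_0+2R$. Since $A+C\in2R$, it follows that $C\in2R$. So $C=2g$ with $g\in\co_F$ and $0\prec g\prec m\leq3$. By Lemma \ref{l:basic}c), either $g=2$, or $g=u^2$ for a unit $u\in\{1,\omega,\omega^{-1}\}$ of $\co_F$.

If $g=2$, then $m=3$ and so $\h(\beta_1)\geq h>2$, although $\beta_1^2\preceq C=4$. If $g=u^2$, then $(\beta_1/u)^2\preceq2$, and so $(\beta_1/u)^2\in\{1,2\}$. As $\beta_1/u\in\co^-$, we get $\beta_1=\pm u\sqrt2\in\mathcal N$. Both cases are impossible, and so $\co^-=\mathcal N=\sqrt2\co_F$.

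This implies that $2$ is unramified in $F$: if $\mathfrak p^2\mid2\co_F$, then $\sqrt2\,\mathfrak p^{-1}\subset\co^-$. Moreover, $F$ satisfies \eqref{S}, because for $\alpha\in\co_F^+$ a representation $2\alpha=\sum(a_i+b_i\sqrt2)^2$ with $a_i,b_i\in\co_F$ gives $2\alpha=\sum a_i^2+2\sum b_i^2$. By Theorem \ref{t:odd} we have $F=\Q$, $\Q(\sqrt5)$, or $\Q(\vartheta)$.

It remains to exclude $K=\Q(\sqrt2,\vartheta)$. As $P(\sqrt2-1)=\sqrt2-3$, the element $\sqrt2-1-\vartheta$ has norm $\pm7$. By Lemma \ref{l:units} it has a totally positive associate $\alpha$. Neither $\alpha$ nor $2\alpha$ has square norm, and $\n(\alpha)=7^{1/6}<\sqrt2$. This contradicts Proposition \ref{p:gap}a).
\end{proof}

From now on let $r=2$. Then $F$ has odd conductor, $2$ has ramification index $2$ in $K$, and $\sqrt2\notin K$. Let us observe that
\begin{equation}\label{e:nopi}
\text{there is no }\pi\in\co_K^+\text{ with }\pi^2\co_K=2\co_K.
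\end{equation}
Indeed, both $\pi$ and $2\pi$ would have odd valuation at the primes above $2$, and $\n(\pi)=\sqrt2$. This is impossible by Proposition \ref{p:gap}a).

\begin{lemma}\label{l:house2}
Let $r=2$, and let $\beta\in\co^-$ be a non-zero element with $\h(\beta)\leq2$. Then

a) $\co^-$ contains no unit of $\co_K$,

b) $\beta^2=3$ or $\beta^2=(5\pm\sqrt5)/2$.
\end{lemma}

\begin{proof}
By Theorem \ref{t:small}a) we have $\beta=\zeta+\zeta^{-1}$ for a root of unity $\zeta$. Since $-\beta$ is conjugate to $\beta$, the order of $\zeta$ is divisible by $4$. As $\sqrt2\notin K$ and $\beta\neq0$, this order is $4q$ with $q>1$ odd.

a) The element $\varepsilon=2+\beta=(1+\zeta)(1+\zeta^{-1})$ is a totally positive unit, because $4q$ is not a prime power. Its square root generates the field $\Q(\zeta_{8q}+\zeta_{8q}^{-1})$, which contains $\sqrt2$. Hence $\varepsilon$ is not a square in $K$. By Lemma \ref{l:units} we have $2\varepsilon=\pi^2$ for some $\pi\in\co_K$, and the signatures of units form a subgroup of index $2$ in $\{\pm1\}^d$.

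This subgroup is stable under $\Gal(K/\Q)$, which permutes the coordinates transitively. So it is the kernel of the product of all the coordinates. In other words,
\begin{equation}\label{e:sign}
x\in K^\times\text{ has a totally positive associate if and only if }\Nm_{K/\Q}(x)>0.
\end{equation}
By \eqref{e:nopi} we must have $\Nm_{K/\Q}(\pi)<0$. Thus every signature occurs in $\co_K^\times\cup\pi\co_K^\times$. Taking relative norms and using that $\Nm_{K/F}(\pi)\in2\co_F^\times$, we see that $F$ has units of all signatures. Hence each totally positive unit of $F$ is a square in $F$. If $u\in\co^-$ were a unit, then $u^2$ would be a totally positive unit of $F$ that is not a square in $F$.

b) We have $\beta^2=(1+\zeta^2)(1+\zeta^{-2})$, where $-\zeta^2$ has order $q$. By a) this is not a unit, and so $q$ is a power of a prime $p$ and $\beta^{\varphi(q)}\co_K=p\co_K$, where $\varphi$ is Euler's function. Let $\mathfrak P$ be a prime of $K$ above $p$, with ramification index $e$. As $K$ is abelian, $e$ divides $(p-1)p^j$ for some $j$. Thus $v_{\mathfrak P}(\beta)=e/\varphi(q)$ is a power of $p$, and in particular it is odd.

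If $\Nm_{K/\Q}(\beta)>0$, then $\beta$ has a totally positive associate by \eqref{e:sign}, and Proposition \ref{p:gap}a) gives $\n(\beta)^6\geq8$.

If $\Nm_{K/\Q}(\beta)=\Nm_{F/\Q}(-\beta^2)<0$, then $[F:\Q]$ is odd. The subfield $\Q(\beta^2)\subset F$ has degree $\varphi(q)/2$, and so $p\equiv3\pmod4$. Since $e$ is even and $d\equiv2\pmod4$, the residue degree of $\mathfrak P$ is odd. Hence $-1$ is not a square modulo $\mathfrak P$, and so non-zero sums of two squares have even valuation at $\mathfrak P$. By \eqref{e:sign}, $\pi\beta$ has a totally positive associate $\alpha$, and $v_{\mathfrak P}(2\alpha)$ is odd. Proposition \ref{p:gap}b) gives $8\n(\beta)^6\geq1024/27$.

In both cases $p^{6/\varphi(q)}=\n(\beta)^6\geq128/27>4.7$. For $q\geq9$ we have $p^{6/\varphi(q)}\leq11^{3/5}<4.3$, and so $q\in\{3,5,7\}$. If $q=7$, then $\sqrt7\in K$ and the element $3+\sqrt7$ violates \eqref{e:nopi}. The cases $q=3$ and $q=5$ give the stated values of $\beta^2$.
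\end{proof}

\begin{lemma}\label{l:generate}
If $r=2$, then the $\co_F$-module $\co^-$ is generated by its elements of house at most $2$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the submodule generated by these elements, and assume that $\mathcal N\neq\co^-$. Then Lemma \ref{l:descent} applies with $m=3$, and so $6=A+C$ as in \eqref{e:AC}.

Let $a=\sum\pm a_i$ and $\beta=\sum\pm\beta_i$, where all the signs are arbitrary and independent. As $\xi^2=-1$ and $\xi\beta_i\in R$, we have
\[
(a\pm\xi\beta)^2\equiv A-C\equiv0\pmod{2R}.
\]
Since $2$ is unramified in $R$, it follows that $a\pm\xi\beta\in2R$. Multiplying these two elements, we obtain
\begin{equation}\label{e:quarter}
\tfrac14(a^2+\beta^2)\in\co_F.
\end{equation}

Each non-zero $\beta_i$ has $\tr(\beta_i^2)\geq2$. This follows from Lemma \ref{l:house2}b) if $\h(\beta_i)\leq2$, and from Theorem \ref{t:small}b) otherwise. As $\tr(A)\geq1$, at most two of the $\beta_i$ are non-zero, and we distinguish two cases.

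1. $C=\beta_1^2$. The average of $a^2$ over all signs is $A$, and so we can choose $a$ with $\tr(a^2)\leq\tr(A)$. Then $f=(a^2+\beta_1^2)/4\in\co_F^+$ has $\tr(f)\leq3/2$. By Lemma \ref{l:basic}b), $f=u^2$ for a unit $u$ of $\co_F$. Hence $\h(\beta_1/u)\leq2$ and $\beta_1\in\mathcal N$, which is a contradiction.

2. $C=\beta_1^2+\beta_2^2$ with $\beta_2\neq0$. Then $\tr(A)\leq2$. If two of the $a_i$ are non-zero, then $A=2$ and $\beta_1^2\preceq4$, which is impossible. So $A=a^2$, and by \eqref{e:quarter} the elements
\[
f_\pm=\tfrac14\bigl(a^2+(\beta_1\pm\beta_2)^2\bigr)
\]
lie in $\co_F^+$. They satisfy $f_++f_-=3$ and $f_+-f_-=\beta_1\beta_2$. By Lemma \ref{l:basic}c), the set $\{f_+,f_-\}$ is $\{\omega^2,\omega^{-2}\}$ or $\{1,2\}$.

In the former case $\beta_1\beta_2=\pm\sqrt5$, and so all conjugates of $C$ are at least $2\sqrt5$. Thus $A\prec2$, i.e., $A=1$ and $C=5$. But then $\beta_1^2=(5\pm\sqrt5)/2\prec4$ and $\beta_1\in\mathcal N$.

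In the latter case $\beta_1\beta_2=\pm1$, so that $\beta_1$ is a unit. One of the elements $\beta_1\pm\beta_2$ has house at most $2$, and it is non-zero because $\beta_1^2\neq1$. This contradicts Lemma \ref{l:house2}a).
\end{proof}

\begin{prop}\label{p:four}
If $r=2$, then $K=\Q(\sqrt3)$ or $\Q(\zeta_{20}+\zeta_{20}^{-1})$.
\end{prop}

\begin{proof}
Put $\rho=\zeta_{20}+\zeta_{20}^{-1}$, so that $\rho^2=(5+\sqrt5)/2=1+\omega^2$. By Lemma \ref{l:house2}b), the non-zero elements of $\co^-$ of house at most $2$ are among $\pm\sqrt3$, $\pm\rho$, and $\pm\rho/\omega$. The field $K$ cannot contain both $\sqrt3$ and $\rho$, for these generate $\Q(\zeta_{60}+\zeta_{60}^{-1})$, and then $\zeta_{60}+\zeta_{60}^{-1}$ would be another such element.

By Lemma \ref{l:generate} we thus have $\co^-=\beta\co_F$, where $\beta=\sqrt3$ or $\beta=\rho$. In both cases $\beta^2$ is a sum of squares in $\co_F$. For $\alpha\in\co_F^+$, a representation $2\alpha=\sum(a_i+b_i\beta)^2$ with $a_i,b_i\in\co_F$ gives $2\alpha=\sum a_i^2+\beta^2\sum b_i^2$. So $F$ satisfies \eqref{S}, and by Theorem \ref{t:odd} we have $F=\Q$, $\Q(\sqrt5)$, or $\Q(\vartheta)$. If $\beta=\rho$, then $F=\Q(\sqrt5)$ and $K=\Q(\rho)$.

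It remains to exclude the case when $\beta=\sqrt3$ and $F=\Q(x)$ with $x=\omega$ or $x=\vartheta$. The element $\alpha=x^2+\sqrt3\,x+1$ is totally positive, and a representation of $2\alpha$ gives $a_i,b_i\in\co_F$ with
\[
2x^2+2=\sum a_i^2+3\sum b_i^2,\qquad x=\sum a_ib_i.
\]
Both sums of squares are non-zero and $\tr(2x^2+2)\leq16/3$. Hence $\tr(\sum b_i^2)\leq13/9<3/2$, and so $\sum b_i^2=1$ by Lemma \ref{l:basic}b). Thus exactly one $b_i$ is non-zero, it equals $\pm1$, and the corresponding $a_i$ is $\pm x$. It follows that $2x^2+2\succeq x^2+3$. This is false, since $x$ has a conjugate in the interval $(-1,1)$.
\end{proof}

We are ready to prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{Thm:1}]
The seven fields satisfy \eqref{S} by \cite[Theorem 1.1]{KY3}. The converse follows from Theorem \ref{t:odd} and Propositions \ref{p:eight} and \ref{p:four}.
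\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
The six fields have no exceptional elements by the results of Scharlau \cite{Sc1,Sc2}; see also \cite[Corollary 4.2]{KY3}. Conversely, a real abelian field without exceptional elements satisfies \eqref{S}, and so it is listed in Theorem \ref{Thm:1}. In $\Q(\vartheta)$ the prime $2$ is unramified, so that every integer is a square modulo $2$. Hence this field has exceptional elements by Siegel's theorem \cite{Si1} recalled in the Introduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:3}]
The first part is Proposition \ref{p:inert}. If $K/\Q$ is Galois, then $\Gal(K/\Q)$ is the decomposition group of the only prime above $2$. Its inertia subgroup is normal and has order at most $2$, so it is central, and the quotient by it is cyclic. Hence $K$ is abelian and Theorem \ref{Thm:1} applies.
\end{proof}

\end{document}
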